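# Property Testing of st-Connectivity with Polynomially Many Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $st$-connectivity in the orientation model can be tested with $\mathrm{poly}(1/\varepsilon)$ queries and one-sided error, on every underlying graph. The best previous bound was more than exponential in $1/\varepsilon$. The tester comes from an algorithm for an arbitrary known digraph in which an unknown set of the $n$ vertices is closed. If every path between two given sets contains at least $\varepsilon n$ closed vertices, the algorithm finds a closed separator with $\mathrm{poly}(1/\varepsilon)$ queries. The same bound follows for reachability in subgraphs of a known digraph, and for read-once And/Or formulas, where the best bound was quasi-polynomial. Our algorithm is adaptive, and for one-sided testing this is necessary: non-adaptive one-sided testers for $st$-connectivity need $(1/\varepsilon)^{\Omega(\log(1/\varepsilon))}$ queries.

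## 1 Introduction

We study how many queries are needed to certify that a network is far from containing a path between two terminals. A property tester has query access to an input. It must accept inputs that have the property, and reject with probability at least $2/3$ those in which at least an $\varepsilon$-fraction of the entries must be changed to obtain it. We consider testers with *one-sided error*, which accept good inputs with probability one. Such a tester can reject only after it has seen a cut.

The question belongs to massively parameterized testing, where a large structure is known and only an assignment to it is hidden; see Newman's survey [11]. In the *orientation model* of Halevy, Lachish, Newman and Tsur [9], the structure is an undirected graph and the input directs its edges. They left open whether the existence of a directed $s$–$t$ path is testable with a number of queries independent of the graph. Chakraborty, Fischer, Lachish, Matsliah and Newman [6] proved that it is. They reduce the problem to Newman's tester for oblivious read-once branching programs of bounded width [10], which extends the tester for regular languages [2]. The resulting bound is more than exponential in $1/\varepsilon$.

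A polynomial bound was not known even for the analogous problem on series-parallel networks, that is, for read-once And/Or formulas. There the best tester, due to Fischer, Goldhirsh and Lachish [8], makes $(1/\varepsilon)^{O(\log(1/\varepsilon))}$ queries. For reachability in subgraphs of an arbitrary digraph we know of no earlier bound independent of the graph. We give polynomial bounds for all three problems.

Our starting point is the Fréchet tester of Afshani, Buchin, Driemel, Richter and Wong [1]. They look for a path through a free space matrix by checking whether blocks of varying sizes are *permeable*. A locality assumption lets a path through a block be spliced into the optimal path at small cost, so a far instance must contain many impermeable blocks. An arbitrary digraph has no such locality. We use permeability tests to find the places where splicing is cheap, and we show that the absence of such places can also be exploited.

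## 2 Preliminaries

Let $G=(V,E)$ be a known digraph. Each vertex is *open* or *closed*, and a query reveals which. Paths are directed and simple, and may consist of one vertex. A *task* is a triple $(H,A,B)$ of vertex sets. A *route* is a path in $G[H]$ from $A$ to $B$. The *depth* of the task is the least number of closed vertices on a route, or $\infty$ if there is no route. An algorithm *blocks* the task if every route contains a vertex that it has queried and found closed. This is our version of impermeability.

A *potential* is a function $\varphi:V\to\mathbb R$ such that every arc $uv$ satisfies $\varphi(v)\le\varphi(u)+1$, and $\varphi(v)\le\varphi(u)$ if $v$ is open. A path from $u$ to $v$ thus contains at least $\varphi(v)-\varphi(u)$ closed vertices. The analysis fixes one potential, unknown to the algorithm, and calls $\varphi(v)$ the *level* of $v$.

The algorithm records upper bounds on level differences. A *gauge* is a function $\ell:V\times V\to[0,\infty]$ that vanishes on the diagonal, satisfies the triangle inequality, and is at most $1$ on arcs. It need not be symmetric. A function $\psi:V\to\mathbb R$ is *Lipschitz* if $\psi(v)\le\psi(u)+\ell(u,v)$ for all $u,v$. The gauge is *valid* if $\varphi$ is Lipschitz. The distance function $\mathrm{dist}$ of $G$ is a valid gauge.

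For Lipschitz $\psi$ and $\alpha<\alpha'$, a *crossing* of $[\alpha,\alpha']$ is a path that starts with $\psi\le\alpha$, ends with $\psi\ge\alpha'$, and has its other values strictly in between. All its values lie in $(\alpha-1,\alpha'+1)$. Every path from $\psi\le\alpha$ to $\psi\ge\alpha'$ contains a crossing. Unless stated otherwise, $\psi=\varphi$.

The *span* of a path is the maximum of $\ell(u,v)$ over its vertices $u,v$ with $u$ not after $v$. Span is subadditive when paths are joined at a common endpoint. Deleting an endpoint lowers it by at most $1$. Hence the shortest prefix or suffix of span at least $r$ has span less than $r+1$.

**Definition 2.1 (Fat window).** A *window* $W=(U,H,A,B)$ is a task together with a set $U\supseteq H$. Its *mass* is $m=|U|$ and its *gap* is $g(W)=\min_B\varphi-\max_A\varphi$. For a path $Q$ let
$$N_r(Q)=\{y\in U:\ \ell(u,y)\le r\text{ and }\ell(y,v)\le r\text{ for some }u,v\in Q\}.$$
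For $\rho\ge1$, the window is *$(\kappa,\rho)$-fat* if $|N_\rho(Q)|\ge\kappa\rho$ for every path $Q$ in $H$ of span at least $\rho$.

We regard a task as a window with $U=H$. Fatness does not refer to the input, so the algorithm can check it without queries. If the gauge is valid, the gap is at most the span of any route.

**Observation 2.2.** *If $\kappa\le1$, every window is $(\kappa,\rho)$-fat, because a path of span at least $\rho$ has more than $\rho$ vertices.*

**Lemma 2.3 (Growth Lemma).** *Let $W$ be $(\kappa,\rho)$-fat and let $Q$ be a path in $H$.*

1. *Suppose $\psi$ is Lipschitz and $Q$ leads from $\psi\le\alpha$ to $\psi\ge\alpha'$. Then at least $\kappa((\alpha'-\alpha)/5-\rho)$ vertices of $N_\rho(Q)$ have $\alpha<\psi<\alpha'$. If $\alpha'-\alpha\ge30\rho$, this is at least $\kappa(\alpha'-\alpha)/6$.*
2. *The span of $Q$ is at most $5|N_\rho(Q)|/\kappa+5\rho$.*

*Proof.* For $[t,t+5\rho]\subseteq[\alpha,\alpha']$, the path contains a crossing $P$ of $[t+2\rho,t+3\rho]$. It has span at least $\rho$, and its values lie in $(t+\rho,t+4\rho)$. So $N_\rho(P)$ has at least $\kappa\rho$ vertices, all with values in $(t,t+5\rho)$. Summing over disjoint intervals proves (1). For (2), let $u,v$ attain the span. Apply (1) to the subpath between them, with $\psi=\min\{\ell(u,\cdot),\ell(u,v)\}$. ∎

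**Lemma 2.4 (Hub Lemma).** *Let $W$ be $(\kappa,\rho)$-fat and put $q=m/(\kappa\rho)$. There is a set $Z\subseteq U$ of at most $\lceil q^2\rceil$ "hubs" that meets $N_{7\rho}(Q)$ for every path $Q$ in $H$ of span at least $5\rho$.*

*Proof.* Say that $z\in U$ *serves* the pair $(y,y')\in U^2$ if $\ell(y,z)\le6\rho$ and $\ell(z,y')\le6\rho$. Call a pair *rich* if at least $\kappa\rho$ vertices serve it. A sample of $\lceil q^2\rceil$ uniform vertices leaves a given rich pair unserved with probability at most $e^{-q}<q^{-2}$. So some sample $Z$ leaves fewer than $m^2/q^2=(\kappa\rho)^2$ rich pairs unserved.

Cut off from $Q$ three consecutive subpaths $Q_1,Q_2,Q_3$ that share endpoints, each of span in $[\rho,2\rho]$. Every vertex of $N_\rho(Q_2)$ serves every pair in $N_\rho(Q_1)\times N_\rho(Q_3)$. These are at least $(\kappa\rho)^2$ rich pairs, so some $z\in Z$ serves one of them. This $z$ lies in $N_{7\rho}(Q)$. ∎

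## 3 Problem definition and results

### 3.1 The basic problem

We are given a task and a number $k>0$, with the promise that the depth is at least $|H|/k$. We call $k$ the *density*. We want to block the task using a number of queries that depends only on $k$. Computation on the known graph is free.

### 3.2 A failed attempt

Small closed separators are plentiful. Let $\varphi(v)$ be the least number of closed vertices on a path from $A$ to $v$. For each positive integer $i$ up to the depth, the closed vertices of level $i$ form a separator, and these have average size at most $k$. The difficulty is to hit all of one separator.

Following [1], one would cut the graph into blocks and sample one. A block may consist of parallel lanes, each of which again consists of blocks, so one would recurse. This loses a constant factor at every level. There can be about $k$ levels, since each may remove only one light lane. Moreover, the lanes of a general digraph are joined by one-way links and do not separate cleanly. Theorem 3.3 shows that no sampling scheme fixed in advance can overcome these problems.

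### 3.3 Main results

**Theorem 3.1.** *There are absolute constants $C,c$ and randomized algorithms $\mathrm{Block}_k$, $k>0$, with the following property. On any task, $\mathrm{Block}_k$ makes at most $Ck^c$ queries. If the depth is at least $|H|/k$, it blocks the task with probability at least $1/2$.*

**Theorem 3.2.** *The following properties have one-sided testers with $\mathrm{poly}(1/\varepsilon)$ queries:*

1. *an orientation of a known graph has a directed $s$–$t$ path;*
2. *a subgraph of a known directed or undirected graph has an $s$–$t$ path;*
3. *an assignment satisfies a known read-once And/Or formula.*

**Theorem 3.3.** *For every sufficiently small $\varepsilon$ there is a graph on which every non-adaptive one-sided $\varepsilon$-tester for $st$-connectivity of orientations makes $(1/\varepsilon)^{\Omega(\log(1/\varepsilon))}$ queries.*

A single path already requires $\Omega(1/\varepsilon)$ queries, so the query complexity of $st$-connectivity is $(1/\varepsilon)^{\Theta(1)}$. Our exponent $c$ is very large, and we make no claim about running time.

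### 3.4 Techniques

We use induction on $k$. A call at density $k/b$ saves a factor $b^c$, so we can afford $b^{O(1)}$ such calls.

These calls serve as permeability tests for light lanes. A lane that is blocked disappears. A lane that is not blocked has small depth, and we shorten it in the gauge. Afterwards the window is fat, and this takes the place of the locality in [1].

We then split the window wherever splicing is cheap and continue in one random piece. If a window has no cheap split, it contains two heavy lanes. At the next density threshold there are two possibilities. Either the lanes survive, or a definite fraction of the mass becomes irrelevant. The second event bounds the number of rounds. When two lanes of constant relative mass remain, each can be blocked at a density below $k$ by a constant factor.

The alternative between mixing and splitting into lanes goes back to Newman [10]. The gain in density at a parallel composition is used by Fischer, Goldhirsh and Lachish [8]. Our task is to obtain both in arbitrary digraphs, with losses that sum to a small constant.

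## 4 Testing reachability

Fix $k\ge1$ and set
$$b_0=2^{20},\quad b_{j+1}=b_j^2,\quad \gamma=\frac1{256b_0},\quad K=(1+\gamma)k,\quad \kappa_j=\frac K{b_j},\quad s_j=Kb_j^{21}.$$
The *surplus* of a window of mass $m$ is $\nu(W)=Kg(W)/m-1$. We write $D=m/K$ for the window under discussion, so $\nu(W)>0$ means $g(W)>D$.

### 4.1 The algorithm

**Definition 4.1 (Split).** Let $W$ be $(\kappa,\rho)$-fat for $\ell$. A *split* is a pair of windows $W_1=(U_1,H_1,A,X)$ and $W_2=(U_2,H_2,Y,B)$ such that

- $U_1,U_2$ partition $U$, and $H_1,H_2\subseteq H$;
- both windows are $(\kappa,\rho)$-fat for $\ell$;
- every route of $W$ contains a route of $W_1$ and a route of $W_2$.

Its *width* is $\max_{x\in X,y\in Y}\ell(x,y)$. The split is *$j$-thin* if both masses are at least $m/(24b_j)$ and the width is at most $b_j^{-8}D$.

**Definition 4.2 (Ripe window).** A window that has a route is *$j$-ripe* in two cases. It is *small* if $m\le s_j$; its gauge is then $\mathrm{dist}$. It is *large* if it comes with a gauge and a number $\rho\ge1$ such that $s_j\rho<m\le s_{j+1}\rho$, it is $(\kappa_j,\rho)$-fat, and it has no $j$-thin split.

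A large $j$-ripe window has $\rho<b_j^{-21}D$ and a hub set of size at most $b_j^{86}$.

The first procedure takes a large $(j+1)$-ripe window and makes it fatter. The notation $N'$ refers to the gauge $\ell'$.

**Algorithm 1: $\mathrm{Prune}_j(W,\rho')$, where $\rho'\ge400\rho$.**

Let $Z$ be a hub set of $W$. Start with $\ell'=\ell$ and $F=\emptyset$. While some path $Q$ in $H\setminus F$ has $\ell'$-span at least $\rho'$ and $|N'_{\rho'}(Q)|<\kappa_j\rho'$, do the following.

1. Take a minimal subpath $P$ of $Q$ with $\ell'$-span at least $\rho'/2$. Let $P_1$ and $P_2$ be its shortest prefix and suffix with $\ell'$-span at least $5\rho$. Choose hubs $z\in N_{7\rho}(P_1)$ and $z'\in N_{7\rho}(P_2)$.
2. Run $\mathrm{Block}_{4\kappa_j}$ independently $b_j$ times on $(R,A',B')$, and add the closed vertices found to $F$. Here
$$R=\{y\in H:\ell'(z,y)\le\tfrac34\rho',\ \ell'(y,z')\le\tfrac34\rho'\},$$
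$$A'=\{y:\ell'(z,y)\le13\rho\},\qquad B'=\{y:\ell'(y,z')\le13\rho\}.$$
3. If this task is not blocked, add a *shortcut*: replace each $\ell'(x,y)$ by $\min\{\ell'(x,y),\ \ell'(x,z)+\rho'/3+\ell'(z',y)\}$.

Return $(U,H\setminus F,A,B)$ with gauge $\ell'$.

The next procedure splits a $(j+1)$-ripe window and selects a piece.

**Algorithm 2: $\mathrm{Step}_j(W)$.**

1. If $W$ is small and $\kappa_j>1$, query all of $H$. Return BLOCKED if $W$ is blocked, and NONE otherwise.
2. If $W$ is small and $\kappa_j\le1$, put $\ell'=\mathrm{dist}$ and $\rho'=1$. If $W$ is large, put $\rho'=400m/s_{j+1}$ and apply $\mathrm{Prune}_j$; return BLOCKED if no route remains.
3. Working with $\ell'$ and $(\kappa_j,\rho')$-fatness, repeatedly replace a piece of mass greater than $s_j\rho'$ by the two parts of a $j$-thin split, as long as possible. Let $W_i=(U_i,H_i,A_i,B_i)$, $i=1,\dots,p$, be the pieces from left to right, with masses $m_i$.
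4. Call $W_i$ *raw* if $W$ is large and $m_i\le s_j\rho'$. All other pieces are $j$-ripe. For a raw piece, let $V_i$ be the set of vertices on its routes and put $w_i=(m_i+|V_i|)/2$. For a ripe piece put $w_i=m_i$.
5. Choose $i$ with probability $w_i/m$; with the remaining probability return NONE. Return $W_i$ if it is ripe, and the task $(V_i,A_i,B_i)$ if it is raw.

**Algorithm 3: $\mathrm{Zoom}_j(\tau)$, for a task $\tau$ that has a route.**

1. If $\tau$ has at most $s_j$ vertices, return it as a small window.
2. A *run* starts with $\tau$ and has at most $b_j^3$ rounds. A round applies $\mathrm{Zoom}_{j+1}$ to the current task and then, if the answer is a window, applies $\mathrm{Step}_j$ to it. A raw task becomes the current task. Any other result of the round is the result of the run. After the last round the result is NONE.
3. Perform $b_j^6$ independent runs. Return BLOCKED if one of them does. Otherwise return the result of the first run.

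The recursion is finite because $s_j\to\infty$. The last procedure treats a $0$-ripe window.

**Algorithm 4: $\mathrm{Finish}(W)$.**

If $W$ is small, query all of $H$. Otherwise let $Z$ be a hub set and $L=b_0^{-8}D$. For all $Z^-,Z^+\subseteq Z$ do the following.

1. Let $A'=\bigcup_{z\in Z^-}\{y:\ell(z,y)\le7\rho\}$ and $B'=\bigcup_{z\in Z^+}\{y:\ell(y,z)\le7\rho\}$. Let $R$ be the union of the paths in $H$ from $A'$ to $B'$ with no interior vertex in $A'\cup B'$.
2. Run $\mathrm{Block}_{(1-\gamma)K}$ on $(R\cap S,A',B')$ for $S=V$ and, for each $z\in Z$, for the two sets
$$S_z^-=\{y:\ell(z,y)>L/3\},\qquad S_z^+=\{y:\ell(z,y)\le2L/3\}.$$

**Algorithm 5: $\mathrm{Block}_k(H,A,B)$.**

If $k<1$ or there is no route, stop. If $|H|\le2K/\gamma$, query all of $H$. Otherwise restrict $G$, $A$ and $B$ to $H$. Repeat a sufficiently large constant number of times: call $\mathrm{Zoom}_0$, and apply $\mathrm{Finish}$ if the answer is a window.

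Suppose $\mathrm{Step}$ or $\mathrm{Zoom}$ returns a window or task. By Definition 4.1, every route of the input that avoids the closed vertices found so far contains a route of the output. So blocking the output blocks the input, and the answer BLOCKED is always correct.

### 4.2 Basic properties of fat windows

Say that $\mathrm{Prune}_j$ *errs* if in some iteration the task has depth at least $|R|/(4\kappa_j)$ but is not blocked.

**Lemma 4.3 (Pruning Lemma).** *$\mathrm{Prune}_j$ performs at most $3|Z|^4$ iterations, and none if $\kappa_j\le1$. Its output is $(\kappa_j,\rho')$-fat, and $\ell/(18b_j)\le\ell'\le\ell$. If $\ell$ is valid and the procedure does not err, then $\ell'$ is valid.*

*Proof.* The output is fat by the stopping rule, and Observation 2.2 covers $\kappa_j\le1$. Consider one iteration. The hubs exist because $\ell\ge\ell'$.

Let $u,v$ be the endpoints of $P$. By minimality, $\ell'(u,v)\ge\rho'/2$ and $P$ has $\ell'$-span at most $\rho'/2+1$. The paths $P_1,P_2$ have $\ell'$-span at most $6\rho$, so they are disjoint. Let $u'$ be the last vertex of $P_1$ and $v'$ the first of $P_2$. Each of
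$$\ell'(u,z),\quad \ell'(z,u'),\quad \ell'(v',z'),\quad \ell'(z',v)$$
is at most $13\rho$. This has three consequences.

(a) $\ell'(z,z')\ge\rho'/2-26\rho>\rho'/3$.

(b) The subpath of $P$ from $u'$ to $v'$ is a route of $(R,A',B')$.

(c) $R\subseteq N'_{\rho'}(Q)$, so $|R|<\kappa_j\rho'$.

By (a), each pair of hubs receives at most one shortcut. Between consecutive shortcuts, the task depends only on the pair. By (b), a pair whose task is blocked is not chosen again in that period. This gives the bound on the number of iterations.

Suppose a shortcut is added without an error. By (c), some route has fewer than $\rho'/4$ closed vertices. If $\ell'$ was valid, then $\varphi(z')-\varphi(z)\le\rho'/4+26\rho\le\rho'/3$, so it stays valid.

Finally, $N_\rho(Q)\subseteq N'_{\rho'}(Q)$ and $\kappa_j/\kappa_{j+1}=b_j$. By Lemma 2.3(2), $Q$ has $\ell$-span at most $5b_j\rho'+5\rho$. Hence $\ell(z,z')\le5b_j\rho'+19\rho\le6b_j\rho'$. The shortcut therefore has length at least $\ell(z,z')/(18b_j)$, which preserves $\ell'\ge\ell/(18b_j)$. ∎

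The *range* of a window is the interval $[\max_A\varphi,\min_B\varphi]$. Its *middle half* is obtained by removing a quarter from each end. The next lemma finds two lanes in a ripe window.

**Lemma 4.4 (Fork Lemma).** *Let $W$ be large and $j$-ripe, with a valid gauge and gap $g>D$. Let $\theta$ be in the middle half of its range and let $30\rho\le h\le g/8$. Then $H$ contains a crossing $Q^-$ of $[\theta-2h,\theta-h]$ and a crossing $Q^+$ of $[\theta+h,\theta+2h]$ such that the first vertex $x$ of $Q^-$ and the last vertex $x'$ of $Q^+$ satisfy $\ell(x,x')>b_j^{-8}D$.*

*Proof.* Let $X$ be the set of first vertices of crossings in $H$ of the lower interval. Let $Y$ be the set of last vertices of crossings in $H$ of the upper interval. Put
$$U_1=U\cap\{\varphi<\theta\},\qquad H_1=H\cap\{\varphi<\theta-\rho\},$$
$$U_2=U\setminus U_1,\qquad H_2=H\cap\{\varphi\ge\theta+\rho\}.$$
For a path $Q$ in $H_i$ we have $N_\rho(Q)\subseteq U_i$, so both windows are fat.

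Take a route of $W$. Consider its first vertex of level at least $\theta-h$, and the last earlier vertex of level at most $\theta-2h$. The latter is in $X$, and the prefix ending there lies in $H_1$. Symmetrically, some suffix starts in $Y$ and lies in $H_2$. So we have a split.

By Lemma 2.3(1), applied to any route, both masses are at least $\kappa_jg/24\ge m/(24b_j)$. Since the split is not $j$-thin, its width exceeds $b_j^{-8}D$. ∎

### 4.3 Analysis of the algorithm

The analysis rests on two lemmas, proved in Sections 4.4 and 4.5. The first says that a step nearly preserves the surplus, while the raw pieces needed for this shrink in total weight.

**Lemma 4.5 (Main Lemma).** *Let $W$ be $(j+1)$-ripe with a valid gauge and $\nu(W)>0$. Put $b=b_j$ and $\delta=1/(288b^2)$. Suppose $\mathrm{Step}_j(W)$ reaches line 5 and $\ell'$ is valid. Let $\nu_i=Kg(W_i)/w_i-1$. Then $\nu_i\le12b$ for all $i$, and there is a set $J$ of pieces with positive gaps such that*
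$$\sum_{i\in J}\frac{w_i}m\,\nu_i\ge\nu(W)-b^{-6}\qquad\text{and}\qquad\sum_{i\in J,\ i\text{ raw}}\frac{w_i}m\le1-\delta .$$

**Lemma 4.6.** *Let $W$ be $0$-ripe with a valid gauge and $\nu(W)>0$. Then $\mathrm{Finish}$ blocks $W$ with probability at least $1/4$.*

In this section and in the proof of Lemma 4.6, we assume the success guarantee of Theorem 3.1 for all densities at most $(1-\gamma)K=(1-\gamma^2)k$. Every recursive call has such a density.

Put $M_j=12b_j$. We assign a *$j$-value* to each answer of $\mathrm{Zoom}_j$. BLOCKED has value $M_j$. A window with a valid gauge has value $\min\{\max\{\nu(W),0\},M_j\}$. Every other answer has value $0$.

**Lemma 4.7.** *The expected $j$-value of $\mathrm{Zoom}_j(\tau)$ is at least $\min\{\nu(\tau),M_j\}-b_j^{-3}$.*

*Proof.* We use downward induction on $j$. The claim is immediate when line 1 applies, which it always does for large $j$. Put $b=b_j$. The *payoff* of a run is the $j$-value of its result, except that BLOCKED pays $M_{j+1}$. Define $p_0=M_{j+1}$ and $p_{t+1}=(1-\delta)p_t+3b^{-6}$.

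We claim that a run with current task $\tau$ and $t$ rounds left has expected payoff at least $\min\{\nu(\tau),M_{j+1}\}-p_t$. This holds for $t=0$. With $t+1$ rounds left, condition on the answer of $\mathrm{Zoom}_{j+1}$ and let $v$ be its $(j+1)$-value. The induction on $j$ gives $\mathbb E[v]\ge\min\{\nu(\tau),M_{j+1}\}-b^{-6}$. So it suffices to show that the conditional expected payoff is at least
$$v-2b^{-6}-(1-\delta)p_t.\tag{1}$$

This is clear if the answer is BLOCKED or $v=0$. Otherwise the answer is a window $W$ with a valid gauge and $\nu(W)\ge v>0$. Every route of $W$ has a closed vertex, so line 1 of $\mathrm{Step}_j$, if it applies, returns BLOCKED.

The probability that $\mathrm{Prune}_j$ errs is at most $3b^{688}2^{-b}\le b^{-6}/M_{j+1}$. This costs at most $b^{-6}$ in (1). Condition on an execution up to line 4 with no error. Either $W$ is blocked, with payoff $M_{j+1}\ge v$, or Lemma 4.5 applies.

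A ripe piece in $J$ pays at least $\nu_i$, since $\nu_i\le M_j$. A raw piece in $J$ has positive gap and $|V_i|\le w_i$, so its task has surplus at least $\nu_i$. By induction on $t$, it pays at least $\nu_i-p_t$ in expectation. All other outcomes pay at least $0$. The total is at least $\nu(W)-b^{-6}-(1-\delta)p_t$. This proves (1), and hence the claim.

For $t=b^3$ we have $p_t\le12b^2e^{-b/288}+864b^{-4}\le b^{-3}/2$. Let $\pi$ be the probability that one run returns BLOCKED. If $\pi M_{j+1}\le b^{-3}/2$, the windows returned by the first run already contribute at least $\min\{\nu(\tau),M_{j+1}\}-b^{-3}$, and replacing them by BLOCKED cannot lower their value. Otherwise $\pi>b^{-5}/24$. Then some run returns BLOCKED except with probability $e^{-b/24}\le b^{-3}/M_j$. In both cases the lemma follows. ∎

Let $T(k)$ be the worst-case number of queries of $\mathrm{Block}_k$.

**Lemma 4.8.** *$\mathrm{Zoom}_0$ makes at most $\sum_{j:\,b_j<K}b_j^{708}\,(K+T(4K/b_j))$ queries.*

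*Proof.* If $b_j\ge K$, then $\mathrm{Step}_j$ makes no queries. Otherwise it makes at most $s_{j+1}$ queries in line 1, or at most $3b_j^{689}T(4\kappa_j)$ in $\mathrm{Prune}_j$. Both are at most $b_j^{690}(K+T(4\kappa_j))$. The number of calls to $\mathrm{Step}_j$ is at most $\prod_{i\le j}b_i^9\le b_j^{18}$. ∎

*Proof of Theorem 3.1.* If $k<1$, the promise forces the depth to be infinite, and $T(k)=0$. Each recursive call lowers the density by a factor $1-\gamma^2$ or more, so we may use induction.

Suppose $k\ge1$, the task has a route, and $|H|>2K/\gamma$. Let $\varphi(v)$ be the least number of closed vertices on a path in $H$ from $A$ to $v$, capped at the depth. This is a potential on $G[H]$. The gap is at least $|H|/k-1$, so the surplus is at least $\gamma-K/|H|\ge\gamma/2$.

By Lemma 4.7, the expected value of $\mathrm{Zoom}_0$ is at least $\gamma/4$. The value is therefore positive with probability at least $\gamma/(4M_0)$. In that case the task is already blocked, or Lemma 4.6 applies. A constant number of repetitions gives success probability $1/2$.

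Now assume $T(x)\le Cx^c$ for all smaller densities used, where $C\ge1$ and $c\ge710$. If $b_j<K$, then $K\le b_j(4K/b_j)^c$. So the sum in Lemma 4.8 is at most
$$2C\sum_jb_j^{709}(4K/b_j)^c\le4Cb_0^{709}2^{-c}k^c.$$
$\mathrm{Finish}$ makes either $O(k)$ queries or a constant number of calls at density $(1-\gamma^2)k$. Hence
$$T(k)\le C_1\bigl(k+C(1-\gamma^2)^ck^c\bigr),$$
where $C_1\ge1$ does not depend on $C$ or $c$. Choose $c$ so that $C_1(1-\gamma^2)^c\le1/2$, and put $C=2C_1$. ∎

### 4.4 Proof of Lemma 4.5

**The pieces.** Every piece has a route. Put $d_i=6m_i/\kappa_j$. We claim that every path in $H_i$ has $\ell'$-span at most $d_i$. If $W$ is small, this holds because $\kappa_j\le1$. If $W$ is large, every piece has mass at least $s_j\rho'/(24b)\ge5\kappa_j\rho'$, and Lemma 2.3(2) applies. Hence $g(W_i)\le d_i$. Since $w_i\ge m_i/2$, we get $\nu_i\le12b$.

Let $\omega_i$ be the width of the split that separated $W_i$ from $W_{i+1}$. Then $\ell'(x,y)\le\omega_i$ for all $x\in B_i$ and $y\in A_{i+1}$. Only pieces of mass greater than $s_j\rho'\ge b^{-21}m$ are split, and each split lowers the mass by a factor $1-1/(24b)$ or more. So a vertex lies in at most $1+504\,b\ln b$ pieces that are split, and
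$$\sum_i\omega_i\le(1+504\,b\ln b)\,b^{-8}D\le b^{-6}D.\tag{2}$$

**The set $J$.** Let $\alpha_i=\max_{A_i}\varphi$ and $\beta_i=\min_{B_i}\varphi$. Let $\mu_i=\max\{\alpha_1,\beta_1,\dots,\beta_i\}$, with $\mu_0=\alpha_1$ and $\omega_0=0$. Define
$$J=\{i:\ \beta_i>\mu_{i-1}\text{ and }\beta_i>\alpha_i\}.$$
Validity gives $\alpha_i\le\mu_{i-1}+\omega_{i-1}$. So $\mu_i-\mu_{i-1}$ is at most $g(W_i)+\omega_{i-1}$ if $i\in J$, and at most $\omega_{i-1}$ otherwise. Summing and using (2) gives
$$\sum_{i\in J}g(W_i)\ge g(W)-b^{-6}D.$$
Since $\sum_iw_i\le m$, this proves the first inequality of the lemma. Note that $\beta_i$ is strictly increasing along $J$.

**The raw mass.** If $W$ is small, there are no raw pieces. So let $W$ be large, and let $V^*$ be the union of the sets $V_i$ over raw $i\in J$. The raw weight in $J$ is at most $(m+|V^*|)/2$. It remains to show that
$$|U\setminus V^*|\ge m/(144b^2).\tag{3}$$

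Put $h=b^{-19}D$. A raw piece has $m_i\le400b^{-21}m$, so $d_i\le2400b^{-20}D\le h/2$. A vertex $y\in V_i$ lies on a route of $W_i$, so $\beta_i-d_i\le\varphi(y)\le\alpha_i+d_i$. Since $\alpha_i<\beta_i$ for $i\in J$, we get
$$|\varphi(y)-\beta_i|\le h/2\qquad\text{for raw }i\in J\text{ and }y\in V_i.\tag{4}$$

Choose at least $b^{19}/12$ levels $\theta$, spaced $6h$ apart, in the middle half of the range of $W$. For each of them apply the Fork Lemma to $W$ *before pruning*, with gauge $\ell$ and $\rho<b^{-42}D$. We obtain $Q^-,Q^+,x,x'$ with $\ell(x,x')>b^{-16}D$.

Apply Lemma 2.3(1) to $Q^-$ with $\psi=\min\{\ell(x,\cdot),h\}$, and to $Q^+$ with $\psi=-\min\{\ell(\cdot,x'),h\}$. This gives sets $I^-\subseteq N_\rho(Q^-)$ and $I^+\subseteq N_\rho(Q^+)$, each of size at least
$$\kappa_{j+1}h/6=b^{-21}m/6,$$
such that $\ell(x,y)<h$ for $y\in I^-$ and $\ell(y',x')<h$ for $y'\in I^+$. By Lemma 4.3, all such $y,y'$ satisfy
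$$\ell'(y,y')\ge\frac{b^{-16}D-2h}{18b}\ge\frac{b^{-17}D}{36}.\tag{5}$$
The levels of $I^-$ are within $2\rho$ of $[\theta-2h,\theta-h]$, and those of $I^+$ are within $2\rho$ of $[\theta+h,\theta+2h]$. In particular, the sets for different $\theta$ are disjoint.

Call $\theta$ *covered* if both $I^-$ and $I^+$ meet $V^*$. Take $y\in I^-\cap V_i$ and $y'\in I^+\cap V_{i'}$ with raw $i,i'\in J$. By (4),
$$\theta-3h<\beta_i<\theta<\beta_{i'}<\theta+3h.$$
So $i<i'$, and the index intervals $[i,i']$ of different covered levels are disjoint. Follow a route from $y$ to $B_i$, then a route of each intermediate piece, and then a route from $A_{i'}$ to $y'$. The triangle inequality gives
$$\ell'(y,y')\le\sum_{l=i}^{i'}d_l+\sum_{l=i}^{i'-1}\omega_l .$$
The sum of all $d_l$ and $\omega_l$ is at most $7bD$. By (5), at most $252b^{18}\le b^{19}/24$ levels are covered.

Each of the at least $b^{19}/24$ other levels contributes $b^{-21}m/6$ vertices of $U\setminus V^*$. This proves (3). ∎

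### 4.5 Proof of Lemma 4.6

If $W$ is small, its positive gap implies that it is blocked. Otherwise put $b=b_0$ and $\kappa=\kappa_0$. By Lemma 2.3(2), the gap satisfies $D<g\le6bD$. Divide the range into $N=b^{12}$ *bands* $(\alpha,\alpha+h]$. Then $b^{-12}D<h\le6b^{-11}D$ and $\rho<b^{-9}h$. A crossing of a band means a crossing of its closure.

**Claim.** *For each band, some task $(R,A',B')$ from line 1 of $\mathrm{Finish}$ has the following properties: (i) all levels of $R$ are in the band; (ii) every crossing of the band in $H$ contains a route; (iii) the depth is at least $h-46\rho$.*

*Proof of the claim.* Take $Z^-=Z\cap\{\varphi\le\alpha+16\rho\}$ and $Z^+=Z\cap\{\varphi\ge\alpha+h-16\rho\}$. The levels of $A'$ are at most $\alpha+23\rho$ and those of $B'$ are at least $\alpha+h-23\rho$. This gives (iii).

A crossing $P$ in $H$ of $[\alpha+3\rho,\alpha+8\rho]$ has span at least $5\rho$ and levels in $(\alpha+2\rho,\alpha+9\rho)$. A hub in $N_{7\rho}(P)$ belongs to $Z^-$, so $P$ meets $A'$. Symmetrically, every crossing in $H$ of $[\alpha+h-8\rho,\alpha+h-3\rho]$ meets $B'$.

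Thus a crossing of the band meets $A'$ and later $B'$, and a minimal subpath between the two proves (ii). A path from $A'$ to $B'$ through a vertex of level at most $\alpha$ would afterwards cross $[\alpha+3\rho,\alpha+8\rho]$, and so have an interior vertex in $A'$. Levels at least $\alpha+h$ are excluded symmetrically. This proves (i). ◁

Call a band *cheap for $S$* if at most $(1-2\gamma)Kh$ vertices of $U\cap S$ have their level in it. Since $46\rho\le\gamma h$, the task $(R\cap S,A',B')$ then satisfies the promise of $\mathrm{Block}_{(1-\gamma)K}$. So, with probability at least $1/2$, the call finds a closed vertex on every crossing of the band that lies in $H\cap S$.

If some band is cheap for $V$, we are done, because every route of $W$ contains a crossing of that band. Otherwise every band contains more than $(1-2\gamma)Kh$ vertices of $U$. Since $m<NKh$, the excesses over this number sum to less than $2\gamma NKh$.

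Divide the middle half into $N/16$ groups of eight consecutive bands. Some group has total excess at most $32\gamma Kh$. Each of its bands has at most $(1+30\gamma)Kh$ vertices, and the group has at most $9Kh$. Let $\theta$ be its centre. By Lemma 2.3(2), every path in $H$ with levels in $(\theta-3h,\theta+3h)$ has span at most
$$45bh+5\rho\le L/10.\tag{6}$$

Take $Q^-,Q^+,x,x'$ from the Fork Lemma, so that $\ell(x,x')>L$. Let $Q_0$ be the shortest prefix of $Q^-$ of span at least $5\rho$, and choose a hub $z\in N_{7\rho}(Q_0)$. Then $\ell(x,z)\le13\rho$.

The rest of $Q^-$ leads from level at most $\theta-2h+6\rho$ to level at least $\theta-h$. By Lemma 2.3(1), its $\rho$-neighbourhood has at least $\kappa h/7$ vertices in the band $(\theta-2h,\theta-h]$. By (6), each such vertex $y$ has $\ell(z,y)\le8\rho+L/10\le L/3$, so it is outside $S_z^-$.

Likewise, $N_\rho(Q^+)$ has at least $\kappa h/6$ vertices $y'$ in the band $(\theta+h,\theta+2h]$, and each has $\ell(y',x')\le\rho+L/10$. None is in $S_z^+$, since otherwise
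$$\ell(x,x')\le14\rho+2L/3+L/10<L.$$

As $\kappa h/7\ge32\gamma Kh$, the lower band is cheap for $S_z^-$ and the upper band is cheap for $S_z^+$. Both corresponding calls succeed with probability at least $1/4$.

Every route of $W$ contains a crossing of $[\theta-2h,\theta+2h]$. That crossing contains a crossing $P^-$ of the lower band followed by a crossing $P^+$ of the upper band. Either $P^-$ lies in $S_z^-$, or one of its vertices $y$ has $\ell(z,y)\le L/3$. In the second case $P^+$ lies in $S_z^+$, by (6). In both cases the route contains a closed vertex that has been found. ∎

## 5 Additional results

### 5.1 Testing switching networks

A *switching network* is a digraph with terminals $s,t$ in which some arcs are labelled by literals over $x_1,\dots,x_n$. It accepts $x$ if some $s$–$t$ path has only true labels. Its *size* $S$ is the number of labelled arcs. It is *consistent* if no simple $s$–$t$ path carries both a literal and its negation.

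**Theorem 5.1.** *The set accepted by a consistent switching network of size $S$ has a one-sided $\varepsilon$-tester with $O((S/(\varepsilon n))^c)$ queries.*

*Proof.* If an unlabelled path joins $s$ to $t$, accept. Otherwise form a digraph whose vertex set $H$ consists of the labelled arcs. Join $e$ to $f$ if an unlabelled path, possibly empty, leads from the head of $e$ to the tail of $f$. Let $A$ contain the arcs whose tail is reachable in this way from $s$, and $B$ those whose head reaches $t$ in this way. A vertex is closed if its literal is false.

An accepted input has an open route, so the task is never blocked. A route with $d$ closed vertices yields a simple $s$–$t$ path with at most $d$ false labels. By consistency, flipping at most $d$ variables makes all its labels true. So an $\varepsilon$-far input has depth at least $\varepsilon n$. Run $\mathrm{Block}_{S/(\varepsilon n)}$ twice, and reject if the task is blocked. ∎

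*Proof of Theorem 3.2.* For an orientation, replace each edge $e$ by two opposite arcs labelled $x_e$ and $\neg x_e$. A simple path uses at most one of them. For a subgraph, label each arc by its variable, using both directions for undirected edges. For a formula, compose networks in series for And and in parallel for Or. All these networks are consistent and have $S\le2n$. ∎

Theorem 5.1 also covers monotone formulas of linear size, and read-once branching programs of linear size that are neither oblivious nor deterministic. Both of its hypotheses matter. Without consistency, linear-size 3CNF formulas can require linearly many queries [4]. Read-once branching programs of almost linear size need not be testable with constantly many queries [5].

### 5.2 A lower bound for non-adaptive testers

The count below is the order-shattering identity of Anstee, Rónyai and Sali [3]. A similar count underlies the lower bound for universal trees [7].

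*Proof of Theorem 3.3.* Let $G_0$ be a single *base edge* $st$. Build $G_i$ from two copies of $G_{i-1}$, with terminals $(s,u)$ and $(v,t)$. Add three *links*, each a path of $2^{i+1}$ edges: a middle link from $u$ to $v$, and side links from $s$ to $v$ and from $u$ to $t$. Then $G_i$ has $2^i(1+6i)$ edges.

A link is *open* if it is directed as just listed. It is *shut* if half of its edges point each way. For $\Lambda\subseteq\{1,\dots,h\}$, define an orientation $x_\Lambda$ of $G_h$ as follows. Direct all base edges backwards. In every copy of $G_i$ with $i\in\Lambda$, open the side links and shut the middle link. For $i\notin\Lambda$, do the opposite.

Traversing a shut link of $G_i$ in either direction needs $2^i$ reversals. An $s$–$t$ path that avoids the shut links of $G_i$ traverses one copy of $G_{i-1}$ if $i\in\Lambda$, and both copies otherwise. By induction, $x_\Lambda$ needs at least $2^{h-|\Lambda|}$ reversals. Take $h=2^r$ and $|\Lambda|=r$. Then $x_\Lambda$ is $2^{-2r-3}$-far from being $st$-connected.

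For a set $Q$ of base edges of $G_i$, define a family $\mathcal S(Q)$ of subsets of $\{1,\dots,i\}$. In $G_0$ it is $\{\emptyset\}$ if $Q$ contains the edge, and empty otherwise. In $G_i$, let $Q_1,Q_2$ be the parts of $Q$ in the two copies, and put
$$\mathcal S(Q)=\mathcal S(Q_1)\cup\mathcal S(Q_2)\cup\{\Lambda\cup\{i\}:\Lambda\in\mathcal S(Q_1)\cap\mathcal S(Q_2)\}.$$
By induction, $|\mathcal S(Q)|=|Q|$.

If $\Lambda\notin\mathcal S(Q)$, some $s$–$t$ path uses only open links, traversed forwards, and base edges outside $Q$. This also follows by induction. If $i\notin\Lambda$, both copies have such a path and the middle link joins them. If $i\in\Lambda$, one copy has such a path and a side link completes it. Reorienting the base edges on this path gives a connected orientation that differs from $x_\Lambda$ only on base edges outside $Q$.

So a one-sided tester whose queried base edges form the set $Q$ can reject $x_\Lambda$ only if $\Lambda\in\mathcal S(Q)$. For a non-adaptive tester, the distribution of $Q$ does not depend on $\Lambda$. Summing over all $\Lambda$ of size $r$ gives
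$$\mathbb E|Q|\ge\frac23\binom{2^r}{r}=2^{\Omega(r^2)}.$$
Take the largest $r$ with $2^{-2r-3}\ge\varepsilon$. ∎

## 6 Conclusions

A closed separator can be found with a number of queries polynomial in the density, in every digraph (Theorem 3.1). This gives polynomial testers for $st$-connectivity and for read-once And/Or formulas (Theorem 3.2). For $st$-connectivity with one-sided error, no non-adaptive tester achieves a polynomial bound (Theorem 3.3).

The best exponent remains open, as does an efficient implementation, since our algorithm finds splits by exhaustive search. It would also be interesting to extend the method to strong connectivity of orientations, where the terminals of a violated cut are not given.
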